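# How much of the finitistic dimension is generic?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generic finitistic dimension of a finite dimensional algebra is the supremum of the finite generic projective dimensions of the irreducible components of its module varieties. Dugas, Huisgen-Zimmermann and Learned proved that it equals the little finitistic dimension for truncated path algebras, and asked when else the two agree. We show that they differ by at most 1 for every monomial algebra, that they agree for quadratic monomial algebras, and that the difference 1 occurs. For arbitrary algebras we determine all pairs of finite values: $(g,f)$ occurs if and only if $g=f$ or $2\le g<f$. Finally, the generic finitistic dimension may be infinite.

## 1. Introduction and notation

The little finitistic dimension of a finite dimensional algebra $\Lambda$,
$$\operatorname{fin\,dim}\Lambda=\sup\{\operatorname{p\,dim}M\mid \dim_K M<\infty,\ \operatorname{p\,dim}M<\infty\},$$
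is hard to compute, and by a recent construction [14] it need not be finite. One may hope to reach it through modules in general position. On each irreducible component of a module variety, the projective dimension takes its minimum on a dense open set. The supremum of the finite ones among these generic values is the *generic finitistic dimension*, $\operatorname{gen\,fin\,dim}\Lambda$. It is at most $\operatorname{fin\,dim}\Lambda$.

This invariant was introduced by Dugas, Huisgen-Zimmermann and Learned [9]. Building on [2], they proved that the two dimensions coincide for truncated path algebras [9, Theorem 11(3)], and they asked when equality holds in general. Equality also follows whenever the modules of finite projective dimension form a contravariantly finite subcategory. In that case [1] provides a tilting module of projective dimension $\operatorname{fin\,dim}\Lambda$, and its orbit is open. This covers truncated path algebras [8], but not all quadratic monomial algebras [13]. Generic invariants of components continue to be studied (see, e.g., [4]), but to our knowledge neither a general lower bound nor an example of inequality has been given.

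Our main results (Theorems 5, 7 and 12) are as follows.

- For every monomial algebra, $\operatorname{gen\,fin\,dim}\Lambda\ge\operatorname{fin\,dim}\Lambda-1$. Equality of the two dimensions holds for a class containing all truncated path algebras and all quadratic monomial algebras. The pairs $(\operatorname{gen\,fin\,dim}\Lambda,\operatorname{fin\,dim}\Lambda)$ attained by monomial algebras are exactly $(n,n)$ with $n\ge0$ and $(n,n+1)$ with $n\ge2$.

- For arbitrary algebras, a pair $(g,f)$ of nonnegative integers is attained if and only if $g=f$ or $2\le g<f$. Thus equality always holds when $\operatorname{fin\,dim}\Lambda\le2$, while in general the difference is unbounded.

- Every algebra $\Lambda$ is a corner of a triangular matrix algebra $\Lambda^\sharp$ with $\operatorname{fin\,dim}\Lambda\le\operatorname{gen\,fin\,dim}\Lambda^\sharp\le\operatorname{fin\,dim}\Lambda+1$. Together with [14], this shows that even the generic finitistic dimension can be infinite.

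We do not decide whether the pairs $(g,\infty)$ with $2\le g<\infty$ occur.

Throughout, $K$ is an algebraically closed field. Algebras are finite dimensional and of the form $KQ/I$ with $I$ admissible, and $J$ denotes the radical. Modules are finite dimensional left modules unless stated otherwise. The product $pq$ of paths means "$p$ after $q$", and $q$ is then an *initial subpath* of $pq$. Vertices $i$ are identified with primitive idempotents $e_i$, and $M_i=e_iM$. We write $\Omega^iM$ for the syzygies in a minimal projective resolution. The affine variety of $d$-dimensional modules is $\mathbf{Mod}_d(\Lambda)$, and we identify its points with the modules they represent.

## 2. Detecting generic values of the projective dimension

A *family* of modules over a variety $U$ is a vector bundle on $U$ on which $\Lambda$ acts by bundle endomorphisms. Locally it is given by a morphism $U\to\mathbf{Mod}_d(\Lambda)$. Kernels and cokernels of homomorphisms of constant rank between families are again families. "Near $M$" means "on a suitable Zariski open neighborhood of $M$".

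**Definition 1.** A module $M$ is *steady* if $\operatorname{p\,dim}M<\infty$ and $\operatorname{p\,dim}$ is constant near $M$ in $\mathbf{Mod}_d(\Lambda)$.

The following is standard; compare [6, Lemma 4.3].

**Observation 2.** *Let $Y$ be a right $\Lambda$-module, and let $M$ vary in a family.*

(1) *The function $\dim\operatorname{Tor}_i(Y,M)$ is upper semicontinuous. In particular, $\operatorname{p\,dim}M\le n$ is an open condition.*

(2) *If $\operatorname{Tor}_{n-1}(Y,M)=0=\operatorname{Tor}_{n+1}(Y,M)$, then $\dim\operatorname{Tor}_n(Y,-)$ is constant near $M$. Here $\operatorname{Tor}_{-1}=0$.*

*Proof.* For a projective resolution $F_\bullet$ of $Y$, the spaces $F_i\otimes M$ form a complex of vector bundles. The ranks of its differentials are lower semicontinuous. This gives (1); for the last assertion take $Y=\Lambda/J$. If the complex is exact in degree $i$ at $M$, the two adjacent ranks add up to the largest possible value, so both are constant near $M$. This gives (2). ∎

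Every component contains a nonempty open subset of $\mathbf{Mod}_d(\Lambda)$ on which $\operatorname{p\,dim}$ takes its generic value. Hence $\operatorname{gen\,fin\,dim}\Lambda$ is the supremum of the projective dimensions of the steady modules. In particular, it is at most $g$ if each module of finite projective dimension lies in the closure of the set of modules of projective dimension at most $g$.

**Proposition 3.** *For every algebra, $\operatorname{gen\,fin\,dim}\Lambda\ge\min\{\operatorname{fin\,dim}\Lambda,\,2\}$.*

*Proof.* Suppose $\operatorname{fin\,dim}\Lambda\ge2$, and choose $M$ with $\operatorname{p\,dim}M=2$. Form a universal extension
$$0\to\Lambda^r\to M'\to M\to0,$$
that is, one for which $\operatorname{Hom}(\Lambda^r,\Lambda)\to\operatorname{Ext}^1(M,\Lambda)$ is onto. Then $\operatorname{p\,dim}M'=2$, and $\operatorname{Ext}^1(M',\Lambda)=0\ne\operatorname{Ext}^2(M',\Lambda)$. For $Y=\operatorname{Hom}_K(\Lambda,K)$, the space $\operatorname{Tor}_i(Y,-)$ is dual to $\operatorname{Ext}^i(-,\Lambda)$. So $M'$ is steady by Observation 2.

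Now suppose $\operatorname{fin\,dim}\Lambda=1$. Then, for some vertex $e$, the module $\Lambda e$ embeds into $JP$ with $P$ projective. Hence the right socle $Z=\{z\in\Lambda\mid zJ=0\}$ satisfies $Ze=0$. Let $a_1,\dots,a_r$ be a basis of $e\Lambda(1-e)$, and define
$$\varphi:\Lambda e\to(\Lambda(1-e))^r,\qquad \lambda\mapsto(\lambda a_i)_i .$$
If $\varphi(\lambda)=0$, then $\lambda\Lambda\subseteq\Lambda e$. So the right ideal $\lambda\Lambda$ meets $Z$ trivially, and $\lambda=0$. Thus $M=\operatorname{Coker}\varphi$ has projective dimension at most 1. For $Y=e\Lambda/eJ$, the space $\operatorname{Tor}_i(Y,M)$ is nonzero exactly when $i=1$. Therefore $M$ is steady of projective dimension 1. ∎

## 3. Monomial algebras

In this section $\Lambda=KQ/I$, where $I$ is generated by paths. Set
$$s=\max\{\operatorname{p\,dim}\Lambda p\mid p\text{ a nonzero path of positive length with }\operatorname{p\,dim}\Lambda p<\infty\},$$
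and $s=-1$ if there is no such path.

**Theorem 4. Known facts** ([10]; see also [5], [12]). *Every second syzygy of a $\Lambda$-module is a direct sum of modules $\Lambda p$, with $p$ a path of positive length. Consequently $s+1\le\operatorname{fin\,dim}\Lambda\le s+2$.*

For truncated path algebras, $\operatorname{fin\,dim}\Lambda=s+1$ by [9, Theorem 2]. The next theorem therefore contains the equality in [9, Theorem 11(3)].

**Theorem 5.** *Let $\Lambda$ be a monomial algebra.*

(1) *Let $p$ be a nonzero path of positive length starting in $e$. Then every module near $\Lambda e/\Lambda p$ has first syzygy isomorphic to $\Lambda p$. Consequently,*
$$s+1\le\operatorname{gen\,fin\,dim}\Lambda\le\operatorname{fin\,dim}\Lambda\le s+2 .$$
*In particular, the two dimensions coincide if $\operatorname{fin\,dim}\Lambda=s+1$.*

(2) *If $I$ is generated by paths of length 2, then $\operatorname{gen\,fin\,dim}\Lambda=\operatorname{fin\,dim}\Lambda$.*

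The second part is not a consequence of the first.

**Example 6.** Take arrows $b_1,b_2:0\to1$, $u:1\to2$, $v:2\to3$, $z_1,z_2:1\to4$, and a loop $\varepsilon$ at $4$. Impose the relations $ub_i$, $z_ib_i$, $\varepsilon z_i$ (for $i=1,2$), $vu$ and $\varepsilon^2$. The only paths $p$ of positive length with $\operatorname{p\,dim}\Lambda p<\infty$ are $u$ and $v$, and $s=\operatorname{p\,dim}\Lambda u=1$. But $\Lambda e_0/\Lambda(b_1+b_2)$ has second syzygy $\Lambda u$, and hence projective dimension $3$. By part (2), both dimensions equal $3=s+2$.

*Proof of Theorem 5.* (1) Let $M=\Lambda e/\Lambda p$, and let $e'$ be the end of $p$. The vector $e+\Lambda p$ defines an epimorphism $\Lambda e\to M'$ for all $M'$ near $M$. The kernels $C'$ form a family of submodules of $\Lambda e$. Choose a local section $z\in e'C'$ with value $p$ at $M$. Near $M$, the path $p$ occurs in $z$ with nonzero coefficient, and $\dim\Lambda z\ge\dim\Lambda p=\dim C'$. Hence $C'=\Lambda z$.

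Among the paths occurring in $z$, let $q_1,\dots,q_r$ be those which have no other occurring path as an initial subpath. Number them so that $q_1$ is an initial subpath of $p$. Since $\Lambda$ is monomial, the sum of the $\Lambda q_i$ is direct. Moreover, $z=\sum a_iq_i$, where each $a_i$ is a unit of $e'\Lambda e'$. Projection therefore maps $\Lambda z$ onto $\Lambda a_1q_1=\Lambda q_1\supseteq\Lambda p$.

Comparing dimensions gives $q_1=p$ and $C'\cong\Lambda p$. In particular no $q_i$ has length zero, so $C'\subseteq Je$ and $C'=\Omega^1M'$. If $\operatorname{p\,dim}\Lambda p=s$, then $M$ is steady of projective dimension $s+1$. Theorem 4 completes the proof of (1).

(2) By Proposition 3 we may assume $n=\operatorname{fin\,dim}\Lambda\ge2$. For an arrow $\alpha$, put $r(\alpha)=\bigoplus\gamma\Lambda$, the sum being over the arrows $\gamma$ for which $\alpha\gamma$ is a relation. Then $r(\alpha)$ is the first syzygy of the right module $\alpha\Lambda$. Symmetrically, $\Omega^1(\Lambda\alpha)=\bigoplus\Lambda\beta$, where $\beta\alpha$ runs through the relations.

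Call a sequence of arrows $\alpha_k,\dots,\alpha_0$ a *$k$-chain* if every $\alpha_{j+1}\alpha_j$ is a relation. A $k$-chain with $\alpha_0=\alpha$ exists if and only if $\operatorname{p\,dim}\Lambda\alpha\ge k$. The $(k+1)$-st syzygy of the right module $\Lambda/J$ is the direct sum of the modules $\alpha_0\Lambda$, taken over all $k$-chains. So for every module $X$ and every $k\ge0$,
$$\operatorname{p\,dim}X\ge k+2\iff \operatorname{Tor}_1(\alpha\Lambda,X)\ne0\ \text{ for some arrow }\alpha\text{ with }\operatorname{p\,dim}\Lambda\alpha\ge k. \tag{$*$}$$

Choose $M$ with $\operatorname{p\,dim}M=n$. By $(*)$ there is an arrow $u:e\to e'$ with $\operatorname{Tor}_1(u\Lambda,M)\ne0$ and $\operatorname{p\,dim}\Lambda u=n-2$. If $u\gamma$ is a relation, then $\operatorname{p\,dim}\Lambda\gamma\ge n-1$. This has two consequences. First, $\gamma\ne u$. Second, by $(*)$, $\operatorname{Tor}_1(\gamma\Lambda,X)=0$ whenever $\operatorname{p\,dim}X\le n$.

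For $Y=e'\Lambda/u\Lambda$ we have
$$\operatorname{Tor}_1(Y,X)=\operatorname{Ker}(u|_{eX})/r(u)X,\qquad \operatorname{Tor}_2(Y,X)=\operatorname{Tor}_1(u\Lambda,X).$$
By the preceding paragraph, $\operatorname{Tor}_3(Y,X)=\operatorname{Tor}_1(r(u),X)=0$ whenever $\operatorname{p\,dim}X\le n$. We will modify $M$ so as to remove $\operatorname{Tor}_1(Y,M)$.

Put $V=eM/r(u)M$ and $L=\Lambda u\otimes_KV$. Let all vertices and all arrows other than $u$ act diagonally on $M'=M\oplus L$, and set
$$u(m,l)=(um,\ ul+u\otimes\overline{m}),$$
where $\overline m$ is the class of $em$ in $V$. A relation $\beta u$ holds on $M'$ because $\beta u\otimes\overline m=0$. A relation $u\gamma$ holds because $\overline{\gamma m}=0$. We obtain an exact sequence $0\to L\to M'\to M\to0$, so $\operatorname{p\,dim}M'\le n$.

The kernel of $u$ on $e\Lambda u$ is spanned by the paths whose last arrow $\gamma$ satisfies $u\gamma=0$. As $\gamma\ne u$, these paths lie in $r(u)\Lambda u$. Thus $\operatorname{Tor}_1(Y,L)=0$, and so $\operatorname{Tor}_2(Y,M')$ maps onto $\operatorname{Tor}_2(Y,M)\ne0$.

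Next suppose $(m,l)\in eM'$ is killed by $u$. Since $ul\in JL$, while $(u\otimes V)\cap JL=0$, we get $\overline m=0$ and $ul=0$. Hence $m\in r(u)M$ and $l\in r(u)L$. The arrows generating $r(u)$ act diagonally, so $(m,l)\in r(u)M'$. Thus $\operatorname{Tor}_1(Y,M')=0$.

By Observation 2, $\operatorname{Tor}_1(u\Lambda,-)$ is nonzero near $M'$. By $(*)$, the module $M'$ is steady of projective dimension $n$. ∎

## 4. Separating the two dimensions

The bounds of Proposition 3 and Theorem 5 are the only constraints on finite values.

**Theorem 7.** *Let $g$ and $f$ be nonnegative integers.*

(1) *There is a monomial algebra $\Lambda$ with $\operatorname{gen\,fin\,dim}\Lambda=g$ and $\operatorname{fin\,dim}\Lambda=f$ if and only if $g=f$ or $2\le g=f-1$.*

(2) *There is an algebra $\Lambda$ with $\operatorname{gen\,fin\,dim}\Lambda=g$ and $\operatorname{fin\,dim}\Lambda=f$ if and only if $g=f$ or $2\le g<f$.*

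We prepare the proof with a device for prescribing the modules of finite projective dimension. Attaching loops to force infinite projective dimension is a familiar idea; see the examples in [11] and the triangular construction in [7].

Let $A$ be an algebra, $N$ a right $A$-module, and $D=K[\varepsilon]/(\varepsilon^2)$. Let $D$ act on the left of $N$ by $\varepsilon N=0$, and set
$$A[N]=\begin{pmatrix}A&0\\N&D\end{pmatrix},\qquad \mathcal X=\{X\mid \operatorname{p\,dim}_AX<\infty,\ \operatorname{Tor}^A_i(N,X)=0\text{ for all }i\ge1\}.$$

**Lemma 8.** (1) $\operatorname{fin\,dim}A[N]=\sup\{\operatorname{p\,dim}_AX\mid X\in\mathcal X\}$.

(2) *If each $X\in\mathcal X$ lies in the closure of $\{X'\in\mathcal X\mid\operatorname{p\,dim}_AX'\le g\}$, then $\operatorname{gen\,fin\,dim}A[N]\le g$.*

*Proof.* For an $A$-module $X$, let $F(X)=(X,N\otimes_AX)$ be the induced $A[N]$-module. The projective $A[N]$-modules are the modules $F(P)\oplus G$, with $P$ projective over $A$ and $G$ free over $D$. Note that $\operatorname{Hom}(F(P),G)=0$, and that $\varepsilon$ annihilates the radical of $A[N]$ from the left.

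Let $M$ have a finite minimal projective resolution with terms $F(P_i)\oplus G_i$. Suppose $G_j\ne0$ for some $j\ge1$, and take $j$ maximal. By minimality of the resolution, the differential kills $\varepsilon G_j\ne0$. But the image of the next term $F(P_{j+1})$ lies in $F(P_j)$. This contradicts exactness.

So the resolution is $F(P_\bullet)\oplus G_0$. Its exactness says that $P_\bullet$ resolves a module $X\in\mathcal X$, and $M\cong F(X)\oplus G_0$. Conversely, $F$ takes the minimal resolution of any $X\in\mathcal X$ to a minimal resolution of $F(X)$. This proves (1).

By Observation 2(2), the dimension of $N\otimes_AX'$ is constant for $X'$ near $X\in\mathcal X$. Hence the modules $F(X')\oplus G_0$ form a family near $X$, and (2) follows. ∎

We will also use the following elementary fact: if $\theta:U\to V$ is an injective linear map and $\beta:U\to V$ is arbitrary, then $\beta+t\theta$ is injective for all but finitely many $t\in K$.

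**Example 9. Monomial algebras with $(g,f)=(n,n+1)$.** Let $n\ge2$. The algebra $A$ has vertices $0,\dots,n+1$ and arrows
$$y_1,y_2:0\to1,\qquad u_j:j\to j+1\ \ (1\le j\le n),\qquad \beta:2\to1,\qquad w_1,w_2:1\to n+1 .$$
Its relations are
$$u_1\beta,\qquad u_{j+1}u_j\ \ (1\le j<n),\qquad w_iy_k\ \ (i,k\in\{1,2\}),\qquad w_i\beta u_1y_i\ \ (i\in\{1,2\}).$$

The radical of $A$ is the direct sum of the right ideals generated by the arrows. Among these, $\beta A$ and the $y_iA$ are projective, and each $w_iA$ has the projective syzygy $y_1A\oplus y_2A\oplus\beta u_1y_iA$. The syzygy of $u_{j+1}A$ is $u_jA$, and that of $u_1A$ is $\beta A\cong e_2A$. Thus $A$ has global dimension $n+1$, and
$$\operatorname{Tor}_{n+1}(A/J,X)\cong\operatorname{Tor}_1(u_1A,X)\cong\operatorname{Ker}(\beta:X_2\to X_1).$$
So $\operatorname{p\,dim}X\le n$ if and only if $\beta$ is injective on $X_2$.

Take
$$N=e_1A/(y_1A+y_2A)\ \oplus\ e_{n+1}A/w_1\beta A\ \oplus\ e_{n+1}A/w_2\beta A .$$
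The algebra $A[N]$ is monomial. It has a new vertex with a loop $\varepsilon$, and new arrows $z_0,z_1,z_2$ ending there. The new relations are $\varepsilon^2$, $\varepsilon z_k$, $z_0y_i$ and $z_iw_i\beta$.

The syzygy of $w_i\beta A$ is $u_1y_iA\cong e_0A$. Hence $X\in\mathcal X$ if and only if the sequences
$$0\to X_0\oplus X_0\xrightarrow{(y_1,\,y_2)}X_1,\qquad 0\to X_0\xrightarrow{u_1y_i}X_2\xrightarrow{w_i\beta}X_{n+1}\quad(i=1,2)$$
are exact. Consider the module with basis $b,\ y_1b,\ y_2b,\ u_1y_1b=u_1y_2b$, on which all arrows other than $y_1,y_2,u_1$ act as zero. It lies in $\mathcal X$ and has projective dimension $n+1$. So $\operatorname{fin\,dim}A[N]=n+1$.

Now let $X\in\mathcal X$ be arbitrary, and put
$$\Sigma=(y_1X_0+y_2X_0)\cap\operatorname{Ker}u_1\subseteq X_1,\qquad U=\beta^{-1}(\Sigma)\subseteq X_2 .$$
Both $w_i$ annihilate $\Sigma$. So for each $m\in U$ there are unique $b_1,b_2\in X_0$ with $m=u_1y_1b_1=u_1y_2b_2$. The rule $\theta(m)=y_1b_1-y_2b_2$ defines a linear map $U\to\Sigma$, which is injective because $(y_1,y_2)$ is. Extend it to a linear map $\theta:X_2\to\Sigma$.

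Replacing $\beta$ by $\beta+t\theta$ changes neither $u_1\beta$ nor the $w_i\beta$, and so it produces a module $X^t\in\mathcal X$. The kernel of $\beta+t\theta$ is contained in $U$, and is therefore zero for all but finitely many $t$. Lemma 8 gives $\operatorname{gen\,fin\,dim}A[N]\le n$, and Theorem 5(1) gives equality. ∎

For larger gaps we leave the monomial class. Fix $f\ge2$. From now until the proof of Theorem 7, the algebra $A$ has vertices $0,\dots,f$, three arrows $x,p,q$ from $d$ to $d+1$ for each $d<f$, and the relations
$$xx=0,\qquad qp=0,\qquad xp+qx=0 .$$
Equivalently, $(x+\lambda q)(x+\lambda p)=0$ for all $\lambda\in K$. As the quiver is acyclic, the global dimension of $A$ is at most $f$. Let $\Gamma$ be the subalgebra generated by the vertices and the arrows $p,q$, and let $H$ be the ideal generated by the arrows $x$.

**Lemma 10.** (1) *We have $H^2=0$ and $A/H\cong\Gamma$, and $\Gamma$ has global dimension at most 2. Moreover, $A$ and $Ae_0/Axe_0$ are projective left $\Gamma$-modules.*

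(2) *If $x:X_0\to X_1$ is not injective, then $\operatorname{p\,dim}_AX=f$.*

(3) *Put $Z_d=(HX)_d$. Suppose that, for each $d<f$, the arrow $p$ is injective on $X_d$ and*
$$u\in X_d,\ \ xu\in pZ_d\quad\Longrightarrow\quad u\in Z_d . \tag{$C_d$}$$
*Then $\operatorname{p\,dim}_AX\le2$.*

*Proof.* (1) The relations imply $xp^kx=\pm q^kxx=0$. Consider the reductions
$$qp\to0,\qquad qx\to-xp,\qquad xp^kx\to0\quad(k\ge0).$$
They are compatible with the length-lexicographic order with $q>x>p$. Their only ambiguities are $qxp^kx$ and $xp^kxp^lx$, and these reduce to $0$ either way. By the diamond lemma [3], $A$ has as a basis the paths
$$p^aq^c\qquad\text{and}\qquad p^axp^bq^c=\pm\,p^aq^bxq^c,$$
taken with all starting vertices for which they are defined.

The paths of the first kind span $\Gamma$, and those of the second kind span $H$. The relations are homogeneous in the number of factors $x$, so $H^2=0$. The right ideals $p\Gamma$ are projective, and the syzygy of $q\Gamma$ is $p\Gamma$ or zero. So $\Gamma$ has global dimension at most 2. Finally,
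$$Ae_d=\Gamma e_d\oplus\bigoplus_{c}\Gamma xq^ce_d,\qquad \Gamma xq^ce_d\cong\Gamma e_{d+c+1},$$
where $0\le c<f-d$, and $Axe_0$ is the summand $\Gamma xe_0$. This proves (1).

The same basis gives a decomposition of right $A$-modules
$$e_{d+1}H=\bigoplus_{a=0}^{d}e_{d+1}p^axA\cong\bigoplus_{a=0}^{d}e_{d-a}(A/H).$$
Write $T_{i,d}=\operatorname{Tor}_i^A(e_d(A/H),X)$. Then $T_{i,0}=0$ for $i\ge1$. Furthermore,
$$T_{i+1,d+1}\cong\bigoplus_{j\le d}T_{i,j}\qquad(i\ge1),$$
and $T_{1,d+1}$ is the kernel of
$$\bigoplus_{a=0}^dX_{d-a}/Z_{d-a}\longrightarrow X_{d+1},\qquad(u_a)\mapsto\sum_a p^axu_a .$$

(2) Since $Z_0=0$, we have $T_{1,1}=\operatorname{Ker}(x|_{X_0})$. By the recursion, this is a direct summand of $T_{f,f}$.

(3) Suppose $\sum_ap^axu_a=0$. Then $xu_0\in pZ_d$, so $u_0\in Z_d$ and $xu_0=0$. Cancelling one factor $p$ and inducting on $d$, we find $u_a\in Z_{d-a}$ for all $a$. Thus all $T_{1,d}$ vanish, and hence so do all $T_{i,d}$ with $i\ge1$. As in Small's change of rings argument [15], tensoring with $A/H$ now turns a minimal resolution of $X$ into a minimal $\Gamma$-resolution of $X/HX$ of the same length. This length is at most 2. ∎

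**Lemma 11.** *Let $X$ be an $A$-module which is projective over $\Gamma$, and let $d<f$. If $X$ satisfies $(C_j)$ for all $j<d$, then $X$ lies in the closure of the set of $\Gamma$-projective $A$-modules satisfying $(C_j)$ for all $j\le d$.*

*Proof.* Put $X_{-1}=Z_{-1}=0$. The path basis of $\Gamma$ shows that, for $j<f$,
$$p|_{X_j}\text{ is injective},\qquad\operatorname{Ker}(q|_{X_j})=pX_{j-1},\qquad pX_j\cap qX_j=0 .$$
We also have $Z_j=xX_{j-1}+pZ_{j-1}$ and $xZ_j=0$.

Let $W_j=\{u\in X_j\mid xu\in pX_j\}$, and define $\nu:W_j\to X_j$ by $xu=p\,\nu(u)$. Then $Z_j\subseteq W_j$ and $\nu(Z_j)=0$. Condition $(C_j)$ says that $\nu$ induces an injection $W_j/Z_j\to X_j/Z_j$.

We claim that
$$W_d\cap(Z_d+pX_{d-1})=Z_d .$$
This is clear for $d=0$, so let $d\ge1$. For $u\in W_{d-1}$ we have
$$0=xxu=xp\,\nu(u)=-qx\,\nu(u).$$
Hence $x\nu(u)\in pX_{d-1}$, that is, $\nu(u)\in W_{d-1}$. By $(C_{d-1})$, the map $\nu$ therefore induces an automorphism of $W_{d-1}/Z_{d-1}$.

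Now let $u\in X_{d-1}$ with $pu\in W_d$. Then $qxu=-xpu\in pX_d\cap qX_d=0$. So $xu\in pX_{d-1}$, and $u\in W_{d-1}$. Write $u=\nu(u')+z$ with $u'\in W_{d-1}$ and $z\in Z_{d-1}$. Then $pu=xu'+pz\in Z_d$. Since $Z_d\subseteq W_d$, this proves the claim.

By the claim, there is a linear map $\pi:X_d\to W_d$ which vanishes on $Z_d+pX_{d-1}$ and induces the identity on $W_d/Z_d$. Replace $x:X_d\to X_{d+1}$ by $x+tp\pi$, and leave all other maps unchanged. The relations of $A$ are preserved, because, wherever these composites are defined,
$$\pi x=0,\qquad\pi p=0,\qquad qp\pi=0,\qquad xp\pi=-qx\pi=-qp\nu\pi=0 .$$

The resulting module $X^t$ has the same $\Gamma$-structure as $X$, and the same spaces $Z_j$ and $W_j$ for $j\le d$. It still satisfies $(C_j)$ for $j<d$. On $W_d$, the map $\nu$ has become $\nu+t\pi$. Hence $X^t$ satisfies $(C_d)$ for all but finitely many $t$. ∎

*Proof of Theorem 7.* The stated conditions are necessary by Proposition 3 and Theorem 5(1). The pair $(g,g)$ is realized by the linearly oriented quiver with $g+1$ vertices, modulo all paths of length 2. This algebra has global dimension $g$, and Theorem 5(2) applies to it. Example 9 completes the proof of (1).

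For (2), take $A$ as above and $N=(\Gamma/\operatorname{rad}\Gamma)\otimes_\Gamma A$. Since $A$ is a projective left $\Gamma$-module,
$$\operatorname{Tor}_i^A(N,X)\cong\operatorname{Tor}_i^\Gamma(\Gamma/\operatorname{rad}\Gamma,X).$$
So $\mathcal X$ consists of the $A$-modules that are projective over $\Gamma$. By Lemma 10(1) and (2), it contains the module $Ae_0/Axe_0$, which has projective dimension $f$.

Applying Lemma 11 for $d=0,\dots,f-1$, we see that every $X\in\mathcal X$ lies in the closure of the set of modules in $\mathcal X$ satisfying all $(C_d)$. These have projective dimension at most 2 by Lemma 10(3). Lemma 8 and Proposition 3 now give
$$\operatorname{gen\,fin\,dim}A[N]=2,\qquad\operatorname{fin\,dim}A[N]=f .$$

For a direct product of two algebras, each of the two dimensions is the maximum of its values on the factors. The product of $A[N]$ with an algebra realizing $(g,g)$ therefore realizes $(g,f)$, whenever $2\le g<f$. ∎

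## 5. Infinite generic finitistic dimension

In view of Theorem 7, one might hope that the generic finitistic dimension is always finite. We show that this is no easier to achieve than finiteness of the finitistic dimension itself. The idea is to store a module together with all of its syzygies in a single module over a larger algebra.

Given $\Lambda$, put $E=\Lambda/J$, and let $B$ be the kernel of the multiplication map $\Lambda\otimes_K\Lambda\to\Lambda$. The bimodule $B$ is projective on each side. Define
$$\Lambda^\sharp=\begin{pmatrix}\Lambda&0&0\\ \Lambda\oplus B&\Lambda&0\\ E&0&E\end{pmatrix}.$$
A $\Lambda^\sharp$-module $\mathbf M$ consists of $\Lambda$-modules $X$ and $Y$, an $E$-module $T$, and homomorphisms
$$\iota:X\to Y,\qquad\varphi:B\otimes_\Lambda X\to Y,\qquad\pi:X/JX\to T .$$

**Theorem 12.** *For every algebra $\Lambda$,*
$$\operatorname{fin\,dim}\Lambda\le\operatorname{gen\,fin\,dim}\Lambda^\sharp\le\operatorname{fin\,dim}\Lambda^\sharp\le\operatorname{fin\,dim}\Lambda+1 .$$

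*Proof.* The off-diagonal bimodules are projective on the left. Hence the exact functors $\mathbf M\mapsto X$ and $\mathbf M\mapsto Y$ preserve projectives. Also, $(P,0,0)$ has projective dimension at most 1 when $P$ is projective. Using the sequence $0\to(0,Y,T)\to\mathbf M\to(X,0,0)\to0$, we get
$$\max\{\operatorname{p\,dim}X,\operatorname{p\,dim}Y\}\le\operatorname{p\,dim}\mathbf M\le\max\{\operatorname{p\,dim}X+1,\operatorname{p\,dim}Y\}.$$
Thus $\operatorname{fin\,dim}\Lambda\le\operatorname{fin\,dim}\Lambda^\sharp\le\operatorname{fin\,dim}\Lambda+1$. By Proposition 3, it remains to show that $\operatorname{gen\,fin\,dim}\Lambda^\sharp\ge n$ whenever there is a $\Lambda$-module $M$ of finite projective dimension $n\ge2$.

Write $b_i(V)=\dim\operatorname{Tor}_i(E,V)$, so that $b_i(V)=b_0(\Omega^iV)$. For every module $V$, the module $B\otimes V$ is the kernel of $\Lambda\otimes_KV\to V$. Hence
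$$B\otimes V\cong\Omega^1V\oplus Q_V,\qquad Q_V\text{ projective},\qquad b_0(Q_V)=b_0(\Lambda)\dim V-b_0(V).$$

Now set $X=\bigoplus_{i=0}^n\Omega^iM$. Then $X\cong M\oplus\Omega^1X$ and $b_0(X)=\sum_ib_i(M)$. Let $Y=X\oplus Q_X$ and $T=X/JX$. Take for $\iota$ the inclusion, for $\pi$ the identity, and for $\varphi$ the inclusion
$$\Omega^1X\oplus Q_X\to M\oplus\Omega^1X\oplus Q_X .$$
This defines a $\Lambda^\sharp$-module $\mathbf M$ of finite projective dimension.

Let $\mathbf M'=(X',Y',T')$ be near $\mathbf M$. Then $\iota'$ and $\varphi'$ are injective and $\pi'$ is surjective. In particular, $C'=\operatorname{Coker}\iota'$ and $M'=\operatorname{Coker}\varphi'$ vary in families. By Observation 2 we may assume:

- $\operatorname{p\,dim}\mathbf M'<\infty$, and hence $\operatorname{p\,dim}X'<\infty$;
- $C'$ is projective, with $b_0(C')=b_0(Q_X)$;
- $b_i(M')\le b_i(M)$ for all $i$, and $b_0(X')\le b_0(X)$.

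Surjectivity of $\pi'$ forces $b_0(X')=b_0(X)$. Consequently $b_0(Q_{X'})=b_0(Q_X)=b_0(C')$. The exact sequence
$$0\to\Omega^1X'\oplus Q_{X'}\to X'\oplus C'\to M'\to0$$
now gives
$$b_i(X')\le b_{i+1}(X')+b_i(M')\qquad\text{for all }i\ge0 .$$
Summing over $i$, we obtain
$$\sum_ib_i(M)=b_0(X')\le\sum_ib_i(M').$$
Therefore $b_i(M')=b_i(M)$ for all $i$, and in particular $b_n(M')\ne0$.

Since $n\ge2$, the same exact sequence gives $b_n(M')\le2\,b_n(X')$. Hence $\operatorname{p\,dim}\mathbf M'\ge\operatorname{p\,dim}X'\ge n$. So every component through $\mathbf M$ has finite generic projective dimension at least $n$. ∎

The main theorem of the preprint [14] provides a finite dimensional $\mathbb C$-algebra which has, for each $m\ge1$, a finite dimensional module $N_m$ with $2m-2\le\operatorname{p\,dim}N_m<\infty$. We use this result only for the following corollary, which is obtained by applying Theorem 12 to the basic version of that algebra.

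**Corollary 13.** *There is a finite dimensional $\mathbb C$-algebra whose module varieties have irreducible components of arbitrarily large finite generic projective dimension.* ∎

Over $\mathbb C$, Proposition 3, Theorem 7 and Corollary 13 settle every pair of values except $(g,\infty)$ with $2\le g<\infty$. What remains open is thus whether finiteness of $\operatorname{gen\,fin\,dim}\Lambda$ implies finiteness of $\operatorname{fin\,dim}\Lambda$. By Theorem 7, no bound in terms of $\operatorname{gen\,fin\,dim}\Lambda$ alone is possible.
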